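\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\too}{\longrightarrow}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\dgcat}{\mathrm{dgcat}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
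\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}

\title[Weights and dg orbit categories]{Weights and $\bbA^1$-homotopy invariants\\ of dg orbit categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dg orbit category, $\bbA^1$-homotopy invariant, weight grading, Verdier quotient.}

\begin{document}

\begin{abstract}
Tabuada proved that the value of an $\bbA^1$-homotopy invariant $E$ on a dg orbit category $\cA/F^\bbZ$ is a cone of $E(F)-\Id$. We give a short and elementary proof. We put a weight grading on the fibers of the canonical morphisms $x\to F(x)$ and observe that the morphisms from such a fiber to an object of $\cA$ have cohomology in weight zero only. This one fact yields both the localization sequence and the value of $E$ on its kernel. The proof works over any commutative ring and for an arbitrary dg endofunctor $F$.
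\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection*{Dg orbit categories}
Fix a commutative ring $k$, and let $\dgcat(k)$ be the category of small differential graded (dg) categories over $k$. To a dg functor $F\colon\cA\to\cA$, Keller \cite[\S5.1]{Orbit} attaches the \emph{dg orbit category} $\cA/F^\bbZ$. Its objects are those of $\cA$, and
\[
(\cA/F^\bbZ)(x,y)=\colim_{p\geq0}\ \bigoplus_{n\geq0}\cA(F^nx,F^py).
\]
It receives a dg functor $\pi\colon\cA\to\cA/F^\bbZ$. We review the construction in \S\ref{sub:orbit}.

\subsection*{$\bbA^1$-homotopy invariants}
Let $\cT$ be a triangulated category. As in \cite{Tabuada}, an \emph{$\bbA^1$-homotopy invariant} is a functor $E\colon\dgcat(k)\to\cT$ such that:
\begin{itemize}
\item[(i)] $E$ takes Morita equivalences to isomorphisms;
\item[(ii)] for each short exact sequence $\cX\to\cY\to\cZ$ of dg categories (see \S\ref{sub:dg}), the morphisms $E(\cX)\to E(\cY)\to E(\cZ)$ extend to a distinguished triangle;
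\item[(iii)] $E(\cX)\to E(\cX[t])$ is invertible for each $\cX$, where $\cX[t]=\cX\otimes_kk[t]$.
\end{itemize}
Homotopy $K$-theory is an example, and so is periodic cyclic homology over a field of characteristic zero; see \cite[\S1]{Tabuada}.

\subsection*{Statement of results}
The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $F\colon\cA\to\cA$ be any dg functor and $E$ an $\bbA^1$-homotopy invariant. Then there is a distinguished triangle
\[
E(\cA)\xrightarrow{\ E(F)-\Id\ }E(\cA)\xrightarrow{\ E(\pi)\ }E(\cA/F^\bbZ)\too\Sigma E(\cA).
\]
\end{theorem}

This is \cite[Thm.~1.5]{Tabuada}, where it is stated under the hypothesis that $H^0(F)$ is an equivalence. We have no use for that hypothesis. Our proof relies only on (i)--(iii) and on the basic properties of twisted complexes and Verdier quotients listed in \S\ref{sub:dg}.

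The idea is visible when $\cA=k$ and $F=\Id$. The orbit category is then $k[t,t^{-1}]$, which is obtained from $k[t]$ by killing the Koszul complex $K=(k[t]\xrightarrow{t}k[t])$. Give $t$ weight one, and the generator of the first term of $K$ weight zero. The complex of morphisms from $K$ to $k[t]$ has cohomology $k$, in weight zero. It follows that $t$ annihilates this cohomology, which is what one needs to compute the quotient by $K$. It also follows that the endomorphisms of $K$ have no cohomology in positive weights and have cohomology $k$ in weight zero, which is what one needs to apply $\bbA^1$-invariance. We shall see that nothing changes for general $\cA$ and $F$.

\section{Applications}

\subsection*{Identity dg functor}
For $F=\Id$ the orbit category is $\cA[t,t^{-1}]$ and the first arrow of the triangle vanishes. One recovers the fundamental theorem in the form given in \cite[\S2]{Tabuada}, namely $E(\cA[t,t^{-1}])\simeq E(\cA)\oplus\Sigma E(\cA)$. Applications to cluster categories and singularity categories can be found in \cite[\S2]{Tabuada} and \cite{GS}.

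\subsection*{Algebra endomorphisms}
Since $F$ is arbitrary, Theorem~\ref{thm:main} applies to endomorphisms which are neither injective nor surjective.

\begin{corollary}\label{cor:endo}
Let $\sigma$ be a unital endomorphism of a $k$-algebra $A$. Let $A_\sigma$ be the $k$-algebra obtained from $A$ by adjoining an invertible element $t$ subject to $ta=\sigma(a)t$ for $a\in A$. Every $\bbA^1$-homotopy invariant $E$ yields a distinguished triangle
\[
E(A)\xrightarrow{\ E(\sigma)-\Id\ }E(A)\too E(A_\sigma)\too\Sigma E(A).
\]
\end{corollary}

\subsection*{Related work}
The closest argument to ours is the original one, \cite[\S4]{Tabuada}, and we keep two of its ideas. The first is to present $\cA/F^\bbZ$ as a quotient of the category $\cA/F^\bbN$; the exact sequence of Proposition~\ref{prop:ses} is Tabuada's. The second is the homotopy $f\mapsto ft^w$ on a nonnegatively graded category, which for rings is the classical trick of Swan and Weibel (cf.\ \cite{Weibel}). Both are proved in full below.

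What we add is the weight grading on the fibers, together with Lemma~\ref{lem:key}. It replaces the two longest parts of the original proof.
\begin{itemize}
\item In \cite{Tabuada} the kernel of the exact sequence is identified with a square-zero extension of $\cA$. This takes two auxiliary categories enriched in double complexes, a functor between them, a cohomology computation and a totalization. Here no model of the kernel is constructed. The homotopy is applied to the kernel itself, once its acyclic positive weights have been dropped.
\item In \cite{Tabuada} exactness is established in the unbounded derived categories, by means of an adjunction, homotopy colimits and a generation lemma. It is then transferred to compact objects by Neeman's localization theorem. Here it follows from Lemma~\ref{lem:key} and the usual formula for morphisms in a Verdier quotient.
\end{itemize}
We also do without bimodules and noncommutative motives. They serve in \cite{Tabuada} to supply a form of Waldhausen's additivity theorem, which we derive directly from the axioms (Lemma~\ref{lem:add}).

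Kirstein and Kremer \cite{KK} prove a twisted Bass--Heller--Swan decomposition, with Nil terms, for localizing invariants of stable $\infty$-categories. They too allow noninvertible endofunctors. Their proof rests on the work of Land and Tamme on pushouts \cite{LT}. To obtain the triangle above from it, one needs $E$ to come from a functor of $\infty$-categories, the Nil terms to vanish, and a comparison of $\cA/F^\bbZ$ with a categorical mapping torus (cf.\ \cite{Christ}). For invariants of rings, triangles of this kind are obtained from Toeplitz extensions and quasi-homomorphisms; see Corti\~nas--Thom \cite[Thm.~7.4.1]{CT} and Lescure \cite{Lescure}.

\section{Preliminaries}

\subsection{Dg categories}\label{sub:dg}
We collect the standard facts that we use. See \cite{Deriving,ICM} for derived categories, \cite{BK} and \cite[\S2.4]{Drinfeld} for twisted complexes, and \cite[Ch.~II]{Verdier} for quotients.

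For a dg category $\cX$, let $\cD_c(\cX)$ be the category of compact objects of its derived category. It is generated, as a thick subcategory, by the objects of $\cX$, and $\cD_c(\cX)(x,y[i])=H^i\cX(x,y)$. Suppose that a dg functor $G\colon\cX\to\cY$ is a quasi-isomorphism on all morphism complexes. Then it identifies $\cD_c(\cX)$ with the thick subcategory of $\cD_c(\cY)$ generated by the objects $Gx$. If it is also surjective on objects, it is a Morita equivalence.

The pretriangulated hull $\cX^\pre$ has as objects the finite formal sums $\bigoplus_ix_i[n_i]$ equipped with a strictly triangular twisting differential. Its morphisms are matrices of morphisms of $\cX$. The inclusion $\cX\subset\cX^\pre$ is a Morita equivalence, natural in $\cX$. We use it to identify $\cD_c(\cX)$ with $\cD_c(\cX^\pre)$ and $E(\cX)$ with $E(\cX^\pre)$. The \emph{fiber} of a closed morphism $a\colon x\to y$ of degree zero is the object $\fib(a)=x\oplus y[-1]$ of $\cX^\pre$ with twisting differential $a$. It sits in a triangle $\fib(a)\to x\to y\to\fib(a)[1]$.

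If $\cS$ is a thick subcategory of a triangulated category $\cP$, then
\begin{equation}\label{eq:fractions}
(\cP/\cS)(X,Y)=\colim_{X'\to X}\cP(X',Y),
\end{equation}
a filtered colimit over the morphisms $X'\to X$ with cone in $\cS$. An exact functor is fully faithful as soon as it is so on the shifts of a set of objects which generates its source as a thick subcategory.

Finally, a sequence of dg functors $\cX\to\cY\to\cZ$ is \emph{short exact} \cite[\S4.6]{ICM} if the following hold: $\cD_c(\cX)\to\cD_c(\cY)$ is fully faithful; the composite $\cD_c(\cX)\to\cD_c(\cZ)$ is zero; and the induced functor $\cD_c(\cY)/\cD_c(\cX)\to\cD_c(\cZ)$ is fully faithful, with image generating $\cD_c(\cZ)$ as a thick subcategory.

\subsection{Additivity}
Let $\alpha\colon G\Rightarrow H$ be a morphism of dg functors $\cX\to\cY$, that is, a natural transformation with closed components of degree zero. It gives a dg functor $\fib(\alpha)\colon\cX\to\cY^\pre$, sending $x$ to $\fib(\alpha_x)$ and $f$ to $G(f)\oplus H(f)[-1]$. The next lemma is well known (cf.\ \cite{Waldhausen,Additifs}); a short proof is included in \S\ref{sec:remaining}.

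\begin{lemma}\label{lem:add}
If $E$ satisfies {\rm(i)} and {\rm(ii)}, then $E(\fib(\alpha))=E(G)-E(H)$.
\end{lemma}

\subsection{Dg orbit categories}\label{sub:orbit}
A \emph{weight grading} on a dg category $\cX$ is a decomposition of each $\cX(x,y)$ into a direct sum of subcomplexes $\cX(x,y)_w$, $w\in\bbZ$, such that identities have weight zero and weights add under composition. The morphisms of weight zero form a dg subcategory $\cX_0$.

We recall the construction of $\cA/F^\bbZ$ from \cite[\S5.1]{Orbit} and \cite[\S3.3]{Tabuada}. Let $\cB=\cA/F^\bbN$ be the weight graded dg category with the objects of $\cA$ and with
\[
\cB(x,y)_w=\cA(F^wx,y)\quad(w\geq0),\qquad\cB(x,y)_w=0\quad(w<0).
\]
The composite of $f\in\cB(x,y)_v$ and $g\in\cB(y,z)_w$ is the morphism $gF^w(f)$ of $\cA$, placed in weight $v+w$. Thus $\cB_0=\cA$, and we write $\pi'\colon\cA\to\cB$ for the inclusion. Let $\epsilon_x\in\cB(x,Fx)_1$ be the identity of $Fx$. The functor $F$ extends to $\cB$, and we have $F(\epsilon_x)=\epsilon_{Fx}$ and $\epsilon_y\circ f=F(f)\circ\epsilon_x$ for all $f\in\cB(x,y)$. In particular $\epsilon$ is a morphism $\pi'\Rightarrow\pi'F$. By the definition of composition, the map
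\begin{equation}\label{eq:shift}
-\circ\epsilon_x\colon\cB(Fx,y)_{w-1}\too\cB(x,y)_w
\end{equation}
is the identity of $\cA(F^wx,y)$ whenever $w\geq1$.

The orbit category $\cC=\cA/F^\bbZ$ has morphism complexes $\cC(x,y)=\colim_p\cB(x,F^py)$, the transition maps being composition with the $\epsilon_{F^py}$. Write $[f,p]$ for the class of $f\in\cB(x,F^py)$. Composition is given by $[g,q]\circ[f,p]=[F^p(g)\circ f,p+q]$. We have a dg functor $\iota\colon\cB\to\cC$, $f\mapsto[f,0]$, and $\pi=\iota\pi'$. Since $\iota(\epsilon_y)\circ[f,p+1]=[f,p]$, composition with $\iota(\epsilon_y)$ is the reindexing isomorphism $\cC(x,y)\to\cC(x,Fy)$. Hence $\iota(\epsilon_y)$ is invertible, and
\begin{equation}\label{eq:class}
[f,p]=\iota(\epsilon_y^p)^{-1}\circ\iota(f),
\end{equation}
where $\epsilon_y^p\colon y\to F^py$ is the composite of $\epsilon_y,\dots,\epsilon_{F^{p-1}y}$.

\section{Proof of the main result}

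Put $Kx=\fib(\epsilon_x)$, and let $\cN$ be the full dg subcategory of $\cB^\pre$ on the objects $Kx$, $x\in\cA$. The dg functor $\fib(\epsilon)$ factors as $\cA\xrightarrow{K}\cN\xrightarrow{j}\cB^\pre$. The proof has three steps.
\begin{itemize}
\item[(I)] The cohomology of the morphisms from $Kx$ to $y$ lies in weight zero.
\item[(II)] Therefore $\cC$ is the quotient of $\cB$ by $\cN$.
\item[(III)] Therefore also $E(\cN)\simeq E(\cA)$, for the same reason that $E(\cB)\simeq E(\cA)$.
\end{itemize}

\subsection*{Step I: Weights}
Let $\cM$ be the full dg subcategory of $\cB^\pre$ on the objects $x$ and $Kx=x\oplus Fx[-1]$. Assign \emph{level} $0$ to each object of $\cB$ and to the first summand of each $Kx$. Assign level $1$ to the second summand of each $Kx$. A matrix entry which has weight $n$ in $\cB$ and goes from level $a$ to level $b$ is given the weight $n+a-b$. These weights add under composition. The twisting differential $\epsilon_x$ of $Kx$ has weight $1+0-1=0$, so the differential of $\cM$ preserves weights. We have thus defined a weight grading on $\cM$, and hence on $\cN$, which extends that of $\cB$.

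\begin{lemma}\label{lem:key}
For $x,y\in\cA$ we have $\cM(Kx,y)_0=\cA(x,y)$, and $\cM(Kx,y)_w$ is acyclic for $w\neq0$.
\end{lemma}

\begin{proof}
The complex $\cM(Kx,y)_w=\cB(x,y)_w\oplus\cB(Fx,y)_{w-1}[1]$ is, up to sign, the cone of \eqref{eq:shift}. That map is an isomorphism for $w>0$, is $0\to\cA(x,y)$ for $w=0$, and is $0\to0$ for $w<0$.
\end{proof}

\subsection*{Step II: The quotient}

\begin{proposition}\label{prop:ses}
The sequence $\cN\xrightarrow{j}\cB^\pre\xrightarrow{\iota}\cC^\pre$ is short exact.
\end{proposition}

\begin{proof}
Let $\cP=\cD_c(\cB)$. The inclusion $j$ identifies $\cD_c(\cN)$ with the thick subcategory $\cS\subset\cP$ generated by the $Kx$. As the $\iota(\epsilon_x)$ are invertible, $\iota$ induces a functor $\bar\iota\colon\cP/\cS\to\cD_c(\cC)$, whose image contains the objects of $\cC$. It remains to see that $\bar\iota$ is bijective on morphisms $x[-i]\to y$ for $x,y\in\cA$ and $i\in\bbZ$.

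Consider the cohomological functor $h(X)=\colim_p\cP(X,F^py)$. When $X$ is a shift of some $Kx$, every term of this colimit lies in weight zero by Lemma~\ref{lem:key}, while the transition maps raise the weight by one. So the transition maps are zero. Hence $h$ vanishes on $\cS$ and inverts the morphisms with cone in $\cS$. Since the $\epsilon_{F^py}$ are invertible in $\cP/\cS$, formula \eqref{eq:fractions} and an exchange of colimits give
\[
(\cP/\cS)(X,y)=\colim_p\,(\cP/\cS)(X,F^py)=\colim_{X'\to X}h(X')=h(X).
\]
Under this bijection, the class of $f\colon X\to F^py$ in $h(X)$ corresponds to $(\epsilon_y^p)^{-1}f$. For $X=x[-i]$ we have $h(X)=H^i\cC(x,y)$, and by \eqref{eq:class} the bijection turns $\bar\iota$ into the identity of this group.
\end{proof}

\subsection*{Step III: The homotopy}

\begin{lemma}\label{lem:homotopy}
Let $\cX$ be a weight graded dg category. Suppose that the complexes $\cX(x,y)_w$ are acyclic for all $w<0$, or that they are acyclic for all $w>0$. Then $E(\cX_0)\to E(\cX)$ is invertible.
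\end{lemma}

\begin{proof}
Changing the sign of the weights if necessary, assume the former. The inclusion of the dg subcategory of morphisms of nonnegative weight is then a Morita equivalence, so we may assume that $\cX$ has no negative weights. Now the projection onto weight zero is a dg functor $r\colon\cX\to\cX_0$, left inverse to the inclusion $e\colon\cX_0\to\cX$. Sending $f\in\cX(x,y)_w$ to $ft^w$ defines a dg functor $\cX\to\cX[t]$, whose evaluations at $t=0$ and $t=1$ are $er$ and $\Id$. Both evaluation functors are left inverse to $\cX\to\cX[t]$, so by (iii) they have the same image under $E$. Hence $E(e)E(r)=\Id$.
\end{proof}

\begin{proposition}\label{prop:iso}
The morphisms $E(\pi')\colon E(\cA)\to E(\cB)$ and $E(K)\colon E(\cA)\to E(\cN)$ are invertible.
\end{proposition}

\begin{proof}
For $\pi'$, apply Lemma~\ref{lem:homotopy} to $\cB$. For $K$, compose with the projection $Ky\to y$. As the other summand of $Ky$ has level $1$, this gives exact sequences of complexes
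\[
0\too\cM(Kx,Fy)_{w+1}[-1]\too\cN(Kx,Ky)_w\too\cM(Kx,y)_w\too0.
\]
Apply Lemma~\ref{lem:key} to the outer terms. For $w>0$ both are acyclic, hence so is the middle term. Thus $E(\cN_0)\to E(\cN)$ is invertible by Lemma~\ref{lem:homotopy}. For $w=0$ the left term is acyclic, so $\cN(Kx,Ky)_0\to\cA(x,y)$ is a quasi-isomorphism. The map $f\mapsto K(f)=f\oplus F(f)[-1]$ is a section of it, and so is a quasi-isomorphism too. Thus $K\colon\cA\to\cN_0$ is a Morita equivalence.
\end{proof}

\subsection*{All together}
Lemma~\ref{lem:add}, applied to $\epsilon\colon\pi'\Rightarrow\pi'F$, gives
\[
E(j)E(K)=E(\pi')-E(\pi')E(F).
\]
Since also $\pi=\iota\pi'$, the following diagram commutes:
\[
\xymatrix@C=4.5em{
E(\cA)\ar[r]^-{E(F)-\Id}\ar[d]_-{-E(K)}&E(\cA)\ar[r]^-{E(\pi)}\ar[d]^-{E(\pi')}&E(\cC)\ar@{=}[d]\\
E(\cN)\ar[r]_-{E(j)}&E(\cB)\ar[r]_-{E(\iota)}&E(\cC).
}
\]
The bottom row extends to a distinguished triangle by Proposition~\ref{prop:ses} and (ii). The vertical arrows are invertible by Proposition~\ref{prop:iso}. So the top row extends to a distinguished triangle, and Theorem~\ref{thm:main} is proved.\qed

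\section{Remaining proofs}\label{sec:remaining}

\subsection*{Proof of Lemma~\ref{lem:add}}
Note first that $E(\cZ)=0$ if $\cD_c(\cZ)=0$, by (ii) applied to the sequence of identities $\cZ\to\cZ\to\cZ$. So a dg functor with contractible values induces zero.

Let $\cX'$ be the dg category with two objects $x_0,x_1$ for each $x\in\cX$, where $\cX'(x_a,y_b)$ is $\cX(x,y)$ for $a\leq b$ and is zero for $a>b$. The identities of $\cX$ define a morphism $u\colon e_0\Rightarrow e_1$ between the two inclusions $\cX\to\cX'$. There is a dg functor $\cX'\to\cY$ which restricts to $G$ and $H$ and sends $f\colon x_0\to y_1$ to $\alpha_yG(f)$. It carries $u$ to $\alpha$, so it is enough to prove the lemma for $u$.

Let $s,q\colon(\cX')^\pre\to\cX^\pre$ be the dg functors which, respectively, forget the indices and delete the summands of index $1$. The sequence
\[
\cX^\pre\xrightarrow{\ e_1\ }(\cX')^\pre\xrightarrow{\ q\ }\cX^\pre
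\]
is short exact. Indeed, $e_1$ is fully faithful and $qe_1=0$. The objects $y_0$ generate the Verdier quotient and receive no nonzero morphisms from the $x_1$. By \eqref{eq:fractions} the morphisms between their shifts are unchanged in the quotient, and $q$ is bijective on these morphisms.

Since $se_1=\Id$, the resulting triangle splits, and $(E(s),E(q))\colon E(\cX')\to E(\cX)\oplus E(\cX)$ is invertible. In these coordinates $E(e_0)=(\Id,\Id)$ and $E(e_1)=(\Id,0)$. Moreover $E(\fib(u))=(0,\Id)$, because $s\circ\fib(u)$ has contractible values and $q\circ\fib(u)$ is the inclusion $\cX\subset\cX^\pre$. Hence $E(\fib(u))=E(e_0)-E(e_1)$.\qed

\subsection*{Proof of Corollary~\ref{cor:endo}}
Take $\cA=A$ and $F=\sigma$. Then $\cB=\bigoplus_{n\geq0}A\epsilon^n$ is the algebra obtained from $A$ by adjoining $\epsilon$ subject to $\epsilon a=\sigma(a)\epsilon$. The element $\iota(\epsilon)$ is invertible in $\cC$. An algebra homomorphism $\varphi$ out of $\cB$ which inverts $\epsilon$ extends to $\cC$ by $[f,p]\mapsto\varphi(\epsilon)^{-p}\varphi(f)$; this is multiplicative because $\epsilon^pg=F^p(g)\epsilon^p$. The extension is unique by \eqref{eq:class}. Hence $\cC\simeq A_\sigma$, and Theorem~\ref{thm:main} applies.\qed

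\end{document}
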